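\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The number of Hamilton cycles]{The number of Hamilton cycles in locally hexagonal cubic $3$-connected plane bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnette's conjecture, that every cubic $3$-connected plane bipartite graph is hamiltonian, has recently been proved. We study how many Hamilton cycles such a graph has. Florek gave lower bounds for graphs in which every vertex lies on a quadrilateral face. We treat the opposite case, in which quadrilaterals are rare. Suppose that a graph on $n$ vertices agrees with the hexagonal lattice, up to a distance $n^{o(1)}$ specified below, around all but $o(n/\log n)$ of its faces. We prove that it has $e^{\kappa n+o(n)}$ Hamilton cycles, where $\kappa>0$ is a constant determined by the lattice. Nothing is assumed about the remaining faces. The proof rests on an inequality, valid for every cubic $3$-connected plane bipartite graph, between the number of Hamilton cycles and a weighted number of $2$-factors of an auxiliary graph.
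\end{abstract}

\keywords{Barnette's conjecture, number of Hamilton cycles, Eulerian plane triangulations, hexagonal lattice, vertex partition into two induced forests}

\maketitle

\section{Introduction}

Apart from the lattices defined below, all graphs are finite and simple. Terminology follows Diestel \cite{diestel}, and logarithms are natural. We write $h(P)$ for the number of Hamilton cycles of a graph $P$.

Let $\mathcal P$ be the class of cubic $3$-connected plane bipartite graphs. Barnette \cite{barnette} conjectured in 1969 that all its members are hamiltonian. This was verified by Goodey \cite{goodey} for faces of size at most $6$, by Schnieders \cite{schnieders} for faces of size at most $8$, and by Florek \cite{florek10, florek23} for several classes rich in quadrilateral faces. In 2026 the conjecture was proved by OpenAI \cite{openai}; an exposition is given by Li \cite{li}.

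The next question is how large $h(P)$ must be. A bipartite prism on $n$ vertices has only $n/2+2$ Hamilton cycles, so an exponential bound needs a hypothesis. Florek \cite{florek23} (see also \cite{florek18}) considered graphs in which each vertex lies both on a quadrilateral and on a larger face. He proved that $h(P)\geqslant 2^{(b-2)/(4\Delta-7)}$ for them, where $b$ is the number of non-quadrilateral faces and $\Delta$ is the largest size of a face. His cycles come from independent choices made at quadrilaterals. A graph of $\mathcal P$ may, however, have as few as six quadrilateral faces. In this paper we determine $\log h(P)$ asymptotically for graphs which are hexagonal almost everywhere.

We work in the dual. The members of $\mathcal P$ are the duals $G^*$ of the Eulerian plane triangulations $G$ with at least six vertices. Such a $G$ is $3$-colourable, and its faces can be properly coloured black and white. If $G$ has $m$ vertices, then it has $m-2$ faces of each colour. By a theorem of Stein \cite{stein}, the Hamilton cycles of $G^*$ correspond bijectively to the partitions of $V(G)$ into two sets inducing forests. The cycle consists of the duals of the edges between the two sets.

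\begin{definition}\label{def:H}
Let $t_0$ be a face of $G$, and name the colours so that $t_0$ is black. The corners of $t_0$ are called \textit{roots}. Let $N$ be the set of the other vertices and $\B$ the set of the other black faces. Then $H=H(G,t_0)$ is the bipartite graph on $\B\cup N$ in which each face is joined to its corners lying in $N$.
\end{definition}

Notice that $|\B|=|N|=m-3$. We call the vertices of $H$ \textit{nodes}, and we write $c(F)$ for the number of cycles of a $2$-factor $F$. It is shown in \cite{openai} that a single $2$-factor of $H$ yields a Hamilton cycle of $G^*$. In Section 2 we prove the following quantitative form of this fact.

\begin{theorem}\label{thm:ineq}
Let $G$ be an Eulerian plane triangulation with $m\geqslant 6$ vertices, and let $e$ be an edge of a face $t_0$. The number of Hamilton cycles of $G^*$ which avoid the dual of $e$ is at least
\[
\sum_F m^{-3c(F)},
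\]
where $F$ runs over the $2$-factors of $H(G,t_0)$.
\end{theorem}

Thus a family of $2$-factors of $H$ with $o(m/\log m)$ cycles each gives, up to a factor $e^{o(m)}$, as many Hamilton cycles. The gain is that $2$-factors of a bipartite graph are flows, and can be prescribed in many regions at once. We do this in Section 3.

Let $\T$ be the triangular lattice. Its dual $\T^*$ is the hexagonal lattice.

\begin{definition}\label{def:tile}
A \textit{tile} of size $r$ is the set of the $r^2$ vertices of $\T^*$ lying in an equilateral triangle of side $r$ made of faces of $\T$. It is left by $3r$ edges. A \textit{filling} of the tile is an acyclic set of edges of $\T^*$, each with an end in the tile, in which every vertex of the tile has degree $2$. We denote the number of fillings by $\varphi(r)$.
\end{definition}

\begin{lemma}\label{lem:kappa}
The limit $\kappa=\lim_{r\to\infty} r^{-2}\log\varphi(r)$ exists, and $\kappa\geqslant\frac{1}{24}\log 2$.
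\end{lemma}

Lemma \ref{lem:kappa} is proved in Section 4. The constant $\kappa$ is the entropy of hamiltonian walks on the hexagonal lattice. The Bethe ansatz computation of Batchelor, Suzuki and Yung \cite{bsy} predicts $e^\kappa=3^{3/4}/2=1.1397\ldots$; we do not use this value.

\begin{definition}\label{def:hexagon}
A \textit{hexagon} of radius $\rho$ in $G$ is a union of faces which is isomorphic, as a triangulated closed disc, to the ball of radius $\rho$ around a vertex of $\T$. A vertex of $G$ is \textit{$\rho$-regular} if it is the centre of such a hexagon.
\end{definition}

Our main result is the following. It is proved, together with its corollary, in Section 5.

\begin{theorem}\label{thm:main}
Let $P=G^*$ run through a sequence of graphs of $\mathcal P$ whose order $n$ tends to infinity, and put $R=\lceil\exp((\log\log n)^3)\rceil$. If all but $o(n/\log n)$ vertices of $G$ are $R$-regular, then
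\[
h(P)=e^{\kappa n+o(n)}.
\]
In particular $h(P)\geqslant 2^{n/24-o(n)}$.
\end{theorem}

The exceptional faces of $P$ may be arbitrarily large and arbitrarily arranged. The hypothesis holds whenever $P$ has few quadrilaterals and no thin necks.

\begin{corollary}\label{cor:few}
Fix $0<\varepsilon<1/7$. Suppose that $P\in\mathcal P$ has $n$ vertices and satisfies the following conditions:
\begin{enumerate}
\item[($a$)] $P$ has at most $n^{1-7\varepsilon}$ quadrilateral faces,
\item[($b$)] each edge cut with at most $n^{\varepsilon}$ edges has a side with at most $n^{3\varepsilon}$ vertices.
\end{enumerate}
Then $h(P)=e^{\kappa n+o(n)}$ as $n\to\infty$.
\end{corollary}

These results fall short of the general statement that one would like, namely that $h(P)$ is exponential in $n$ for all $P\in\mathcal P$ with bounded face sizes. We do not prove that statement. In particular, graphs consisting mainly of thin hexagonal tubes are not covered. Nor does our proof give an efficient way of finding the cycles.

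\section{Hamilton cycles of $G^*$ in terms of the graph $H$}

Lemma \ref{lem:disc}, the colouring in Lemma \ref{lem:forest} and the signed sum used below are due to \cite{openai}; see also \cite{li}. We include the proofs. In \cite{openai} the sum is shown to be non-zero. What we add is a lower bound for its modulus at a suitable point, and the observation that its surviving terms give distinct cycles.

Let $G$, $t_0$ and $e$ be as in Theorem \ref{thm:ineq}. Draw $G$ so that its outer face is the white face containing $e$. Place a node in every black face, including $t_0$, and join it to the three corners. This gives a plane graph $\widehat H\supseteq H$. Its faces have length $6$ and correspond to the white faces of $G$. The node $t_0$ lies on the outer face of $\widehat H$, so $t_0$ and the roots lie outside every cycle of $H$.

For distinct corners $a,b$ of a black face $t$, put $\delta_t(a,b)=1$ if the third edge at $t$ leaves the directed path $atb$ to the right, and $\delta_t(a,b)=-1$ otherwise. If $c$ is the third corner, then
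\begin{equation}\label{eq:delta}
\delta_t(a,b)=-\delta_t(b,a)=-\delta_t(a,c).
\end{equation}
For a directed cycle $C$ of $H$, let $\delta(C)$ be the sum of $\delta_t(a,b)$ over its subpaths $atb$ with $t\in\B$.

\begin{lemma}\label{lem:disc}
Let $C$ be a cycle of $H$ which is alternating with respect to some perfect matching of $H$. If $C$ is directed counterclockwise, then $\delta(C)=3$. If it is directed clockwise, then $\delta(C)=-3$.
\end{lemma}

\begin{proof}
Let $p$ (respectively $q$) be the number of nodes of $\B$ on $C$ whose third edge leaves to the outside (respectively the inside). The nodes on or inside $C$ are matched among themselves. Say there are $2k$ of them, $k$ in $\B$. The part of $\widehat H$ on or inside $C$ has $3k-p$ edges. As $C$ has length $2(p+q)$, this part has $\frac16\bigl(2(3k-p)-2(p+q)\bigr)$ bounded faces. Euler's formula now gives $p-q=3$.
\end{proof}

We regard a perfect matching of $H$ as a bijection $s\colon\B\to N$ such that $s(t)$ is a corner of $t$. A \textit{pair} is an ordered pair $(r,s)$ of edge-disjoint perfect matchings. Call $s$ \textit{good} if it belongs to a pair $(r,s)$ and the graph $H-s$, obtained by deleting the edges of $s$, is a forest.

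\begin{lemma}\label{lem:forest}
The number of Hamilton cycles of $G^*$ avoiding the dual of $e$ is at least the number of good matchings.
\end{lemma}

\begin{proof}
Let $(r,s)$ be a pair with $s$ good. For $t\in\B$, let $u(t)$ be the corner other than $r(t)$ and $s(t)$, and direct the edge $r(t)u(t)$ of $G$ away from $r(t)$. In the graph $Q$ formed by these edges, every vertex of $N$ has out-degree $1$ and every root has out-degree $0$. A cycle of $Q$ would therefore be directed and avoid the roots, and it would give a cycle of $H-s$. Hence $Q$ consists of three trees, each containing one root.

Give the ends of $e$ the colour $\alpha$ and the third root the colour $\beta$. Extend this to a proper $2$-colouring of $Q$. Every black face now has exactly one monochromatic edge, and for $t\in\B$ this edge contains $s(t)$. So there are $m-2$ monochromatic edges. Each of the $m-2$ white faces has at least one of them, hence exactly one.

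Direct the monochromatic edge of each $t\in\B$ away from $s(t)$. Again the vertices of $N$ have out-degree $1$ and the roots have out-degree $0$. Suppose that $D$ is a monochromatic cycle. It does not contain $e$, since otherwise the path $D-e$ would have more edges than possible tails. Thus $D$ is directed and avoids the roots. Pushing each of its edges into its black face turns $D$ into an $s$-alternating cycle $C$ of $H$.

Let $D$ enclose $b$ black and $w$ white faces. Counting the bichromatic edges inside $D$ gives $2b=2w$. Counting all the edges inside $D$ then shows that exactly half of the edges of $D$ have their black face inside. So $\delta(C)=0$, contrary to Lemma \ref{lem:disc}.

Both colours therefore induce forests, and we obtain a Hamilton cycle of $G^*$ avoiding the dual of $e$. This cycle determines the monochromatic edges. Those other than $e$ form three trees, and all of them are directed towards the roots. Hence the cycle determines $s$.
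\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ineq}]
For a cycle $C$ of $\widehat H$, let $A(C)$ be the number of faces inside $C$. We first choose numbers $a(t,v)$ on the edges of $\widehat H$ with the following property. Count $a(t,v)$ with sign $+$ when the edge is traversed from $t$ to $v$, and with sign $-$ otherwise. Then the sum round every counterclockwise cycle $C$ is $A(C)$. To obtain such numbers, put $a=0$ on a spanning tree and determine the other values from the fundamental cycles. This suffices because signed area is additive. Notice that $|a(t,v)|\leqslant m$.

For a perfect matching $s$, a $2$-factor $F$ and a pair $(r,s)$, put
\[
W(s)=\sum_{t\in\B}a(t,s(t)),\qquad \mu(F)=\frac12\sum_{tv\in F}a(t,v),\qquad J(r,s)=\sum_{t\in\B}\delta_t(r(t),s(t)).
\]
Direct the cycles of $F=r\cup s$ from $r(t)$ through $t$ to $s(t)$. In this way the pairs with union $F$ correspond to the $2^{c(F)}$ ways of directing the cycles of $F$. Put $\sigma_C=1$ if $C$ is counterclockwise and $\sigma_C=-1$ otherwise. By Lemma \ref{lem:disc} and the choice of $a$,
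\[
J(r,s)=3\sum_C\sigma_C,\qquad W(s)=\mu(F)+\frac12\sum_C\sigma_C A(C).
\]
Let $\theta=m^{-2}$ and consider
\[
Z=\sum_{(r,s)}i^{-J(r,s)/3}\,e^{i\theta W(s)}.
\]
Collecting the pairs with the same union, we get
\[
Z=\sum_F e^{i\theta\mu(F)}\prod_{C\subseteq F}2\sin\frac{\theta A(C)}{2}.
\]
Here $|\theta\mu(F)|\leqslant1$ and $1\leqslant A(C)\leqslant m$. So $\cos(\theta\mu(F))\geqslant 1/2$, and each factor of the product is at least $\theta/2$. Hence
\begin{equation}\label{eq:lower}
\operatorname{Re}Z\geqslant\frac12\sum_F(2m^2)^{-c(F)}\geqslant\sum_F m^{-3c(F)}.
\end{equation}

We now collect the pairs with the same $s$. Their first members are the perfect matchings of $H-s$. If $H-s$ is a forest, there is at most one of them. Suppose that $H-s$ has a cycle, and fix one, say $C$. The nodes of $\B$ have degree at most $2$ in $H-s$, so $C$ is alternating with respect to every perfect matching $r$ of $H-s$. By \eqref{eq:delta} and Lemma \ref{lem:disc}, switching $r$ along $C$ changes $J(r,s)$ by $\pm6$. This is an involution which reverses the sign of the term, so $s$ contributes $0$.

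Thus $|Z|$ is at most the number of good matchings. The theorem follows from \eqref{eq:lower} and Lemma \ref{lem:forest}.
\end{proof}

If $G$ has a separating triangle, $H$ need not have a $2$-factor. We therefore cut $G$ into pieces. Regard $t_0$ as the outer face, and let $t_1,\ldots,t_k$ be the separating triangles. For $0\leqslant j\leqslant k$, the \textit{piece} $G_j$ consists of $t_j$ and everything inside it, with the interiors of the separating triangles properly contained in $t_j$ deleted. Each piece is a $3$-colourable triangulation, hence Eulerian. It has at least six vertices and no separating triangle. Put $H_j=H(G_j,t_j)$. These graphs have $2(m-3)$ nodes in total.

\begin{corollary}\label{cor:pieces}
We have $h(G^*)\geqslant\prod_{j=0}^k\sum_{F}m^{-3c(F)}$, where in the $j$-th factor $F$ runs over the $2$-factors of $H_j$.
\end{corollary}

\begin{proof}
We partition the pieces into two induced forests one at a time, from the outside inwards. When we reach $G_j$ with $j\geqslant1$, only the triangle $t_j$ has been coloured, and exactly one of its edges is monochromatic. Theorem \ref{thm:ineq}, applied to this edge, bounds from below the number of extensions to $G_j$. In each colour the old and the new forest meet in a vertex or an edge, so their union is a forest.
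\end{proof}

\section{$2$-factors of $H$ with a prescribed pattern}

In this section $G$ has no separating triangle. A \textit{route} in $G$ or in $\T$ is a path or a cycle of distinct faces, each entered through one of its edges and left through another, consecutive faces sharing that edge. The colours of the faces alternate. In each face the route cuts off one corner, and it \textit{turns left} or \textit{right} according to the side on which that corner lies.

For a route $\gamma$, let $b_1$ and $b_2$ be the numbers of black faces in which it turns left and right, respectively. Define $w_1$ and $w_2$ likewise for white faces. Put
\[
f(\gamma)=\frac{b_1+2w_1}{3},\qquad g(\gamma)=\frac{b_1+2b_2}{3}.
\]
A closed route in $G$ which avoids $t_0$ is \textit{positive} if $t_0$ lies on its right, and \textit{negative} otherwise. We write $\sgn\gamma=1$ or $\sgn\gamma=-1$ accordingly.

For $S\subseteq N$, the edges between $S$ and $V(G)\setminus S$ are crossed by disjoint closed routes avoiding $t_0$. We direct them with $S$ on the left and call them the \textit{boundary routes} of $S$. Put
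\[
\xi(S)=\sum_{t\in\B}\min(2,|t\cap S|)-2|S|.
\]
The next two lemmas refine the count by which Li \cite{li} verifies that $H$ has a $2$-factor.

\begin{lemma}\label{lem:slack}
We have $\xi(S)=\sum_\gamma\bigl(f(\gamma)-2\sgn\gamma\bigr)$, the sum being over the boundary routes of $S$.
\end{lemma}

\begin{proof}
In this proof $b_j$ and $w_j$ count the black and the white faces with exactly $j$ corners in $S$. For $j=1,2$ these are the sums of the previous numbers over the boundary routes. Since colours alternate, $b_1+b_2=w_1+w_2$. The number of edges with both ends in $S$ is $b_2+3b_3=w_2+3w_3$. Hence $b_3-w_3=(b_1-w_1)/3$.

Let $\chi$ be the Euler characteristic of the simplicial complex induced by $S$. Then $2|S|=2\chi+b_2+b_3+w_2+w_3$, and so
\[
\xi(S)=b_1+b_2+b_3-w_2-w_3-2\chi=\frac{b_1+2w_1}{3}-2\chi.
\]
The region bounded by the routes and containing $S$ retracts onto this complex. Each of its components has one positive boundary route, its other boundary routes being negative. Thus $\chi=\sum_\gamma\sgn\gamma$.
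\end{proof}

\begin{lemma}\label{lem:two}
If $\gamma$ is a positive closed route, then $f(\gamma)\geqslant2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:slack}, applied to the vertices on the left of $\gamma$, shows that $f(\gamma)$ is an integer. The vertices on the right induce a connected plane graph $Y$ containing the three roots. The face of $Y$ containing $\gamma$ has length $b_1+w_1\geqslant3$. If $b_1+w_1\geqslant4$, then $f(\gamma)>1$ and we are done. Otherwise this face is bounded by a triangle. That triangle is not separating, so $Y$ is the boundary of $t_0$. Then $w_1=3$ and $f(\gamma)=2$.
\end{proof}

Let $\HH$ be the graph which joins each black face of $\T$ to its three corners. It is a hexagonal lattice congruent to $\T^*$, and its faces correspond to the white faces of $\T$. Let $\Phi$ be a $2$-factor of $\HH$. Each black face $t$ is joined in $\Phi$ to a set $\Phi_t$ of two corners, and we call the third corner \textit{omitted}. For a route $\gamma$ in $\T$, let $\lambda(\gamma)$ be the number of its black faces whose omitted corner lies on the left.

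We use the height function of Thurston \cite{thurston}. Consider a step between two adjacent faces of $\HH$ across an edge $tv$, with the corner $v$ on the left. Give it the increment $2/3$ if $tv\notin\Phi$ and $-1/3$ if $tv\in\Phi$, and give the reverse step the opposite increment. The increments round any node add up to $0$. Hence they are the differences of a function $\eta$ on the faces of $\HH$.

A route passing through a black face makes one such step, and the increment of the step is the contribution of that face to $\lambda-g$. So $\lambda(\gamma)-g(\gamma)$ is a difference of two values of $\eta$, and it vanishes when $\gamma$ is closed. We say that $\Phi$ is \textit{$D$-balanced} if any two values of $\eta$ differ by at most $D$. In that case
\begin{equation}\label{eq:bal}
|\lambda(\gamma)-g(\gamma)|\leqslant D\quad\text{for every route }\gamma.
\end{equation}

We identify each hexagon of $G$ with a ball of $\T$ by an isomorphism preserving the orientation and the colours of faces.

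\begin{theorem}\label{thm:extend}
Let $\Phi$ be a $D$-balanced $2$-factor of $\HH$, where $D$ is a positive integer, and let $d=12D+21$. Let $X_1,\ldots,X_l$, $l\geqslant0$, be vertex-disjoint hexagons of $G$ containing no root, of radii $\rho_j>d$. Call the concentric hexagon of radius $\rho_j-d$ the \textit{core} of $X_j$. Then $H$ has a $2$-factor in which every black face $t$ of every core is joined to the two corners in $\Phi_t$.
\end{theorem}

\begin{proof}
Let $U$ be the set of black faces of the cores. A vertex $v\in N$ lies in at most two of the sets $\Phi_t$, $t\in U$, and its remaining edges must go to $\B\setminus U$. The total number of edges still required is $2|\B\setminus U|$. By the max-flow min-cut theorem, the $2$-factor exists provided that
\[
\sum_{t\in\B\setminus U}\min(2,|t\cap S|)+\sum_{t\in U}|\Phi_t\cap S|\geqslant2|S|\quad\text{for all }S\subseteq N.
\]
For $t\in U$, the difference $\min(2,|t\cap S|)-|\Phi_t\cap S|$ equals $1$ if $t$ lies on a boundary route of $S$ with its omitted corner on the left, and it equals $0$ otherwise. Let $\lambda_U(\gamma)$ count the faces of $U$ on a route $\gamma$ whose omitted corner lies on the left. By Lemma \ref{lem:slack}, it suffices to prove that
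\begin{equation}\label{eq:goal}
f(\gamma)-\lambda_U(\gamma)\geqslant2\sgn\gamma
\end{equation}
for every closed route $\gamma$ avoiding $t_0$.

Draw a route of $\T$ as a polygonal line through the centres of its faces. Each turn is through the angle $\pi/3$, so the total turning is $\tau=\frac{\pi}{3}(b_1+w_1-b_2-w_2)$. Therefore
\begin{equation}\label{eq:turn}
f-g=\frac23(w_1-b_2)=\frac{\tau}{\pi}-\frac{(b_1+b_2)-(w_1+w_2)}{3}.
\end{equation}
The last fraction is $0$ for a closed route and has modulus at most $1/3$ in general. We distinguish three cases:
\begin{enumerate}
\item[($i_1$)] $\gamma$ meets no core,
\item[($i_2$)] $\gamma$ is contained in some $X_j$,
\item[($i_3$)] $\gamma$ meets a core and is contained in no $X_j$.
\end{enumerate}

Case $(i_1)$. Here $\lambda_U(\gamma)=0$, and \eqref{eq:goal} follows from Lemma \ref{lem:two} and $f(\gamma)\geqslant0$.

Case $(i_2)$. Since $t_0$ is not in $X_j$, we have $\tau=2\pi\sgn\gamma$. Also $\lambda_U(\gamma)\leqslant\lambda(\gamma)=g(\gamma)$. So \eqref{eq:goal} follows from \eqref{eq:turn}.

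Case $(i_3)$. Consider the maximal subroutes of $\gamma$ which lie in one of the hexagons and meet its core. There is at least one, and the rest of $\gamma$ contributes a non-negative amount to $f-\lambda_U$. So it is enough to show that $f(\alpha)-\lambda_U(\alpha)\geqslant2$ for each such subroute $\alpha$, lying in $X_j$ say.

In $\T$, the line $\alpha$ is a simple arc across a convex hexagon, and it meets the boundary at right angles at both ends. Close it up by going counterclockwise along the boundary. The resulting simple closed curve has total turning $2\pi$. Of this, $\pi$ comes from the two right angles and at most $2\pi$ from corners of the hexagon. Hence $\tau\geqslant-\pi$ for $\alpha$, and $f(\alpha)-g(\alpha)\geqslant-4/3$ by \eqref{eq:turn}.

Let $\alpha'$ be the part of $\alpha$ before its first face in the core. It has at least $d$ faces, so $g(\alpha')\geqslant(d-1)/6$. Moreover $\lambda(\alpha)-\lambda_U(\alpha)\geqslant\lambda(\alpha')$. Applying \eqref{eq:bal} to $\alpha$ and to $\alpha'$, we obtain
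\[
f(\alpha)-\lambda_U(\alpha)\geqslant\bigl(f(\alpha)-g(\alpha)\bigr)+\bigl(g(\alpha)-\lambda(\alpha)\bigr)+\lambda(\alpha')\geqslant-\frac43-2D+\frac{d-1}{6}=2.\qedhere
\]
\end{proof}

\section{Tiles and hexagons}

\begin{proof}[\bf Proof of Lemma \ref{lem:kappa}]
A tile of size $r'\geqslant r$ contains at most $(r'/r)^2$ disjoint tiles of size $r$ which cover all but $O(rr')$ of its vertices. A filling is determined by its restrictions to these tiles and by the unused edge at each remaining vertex. So $\varphi(r')\leqslant\varphi(r)^{(r'/r)^2}3^{O(rr')}$. It follows that $r^{-2}\log\varphi(r)$ converges to its infimum.

For the lower bound, let $V_1,V_2,V_3$ be the colour classes of $\T$. We may write $V_1=\{p_{i,j}\}$ and $V_3=\{x_{i,j}\}$, with $i,j\in\mathbb Z$, so that the neighbours of $x_{i,j}$ in $V_1$ are $p_{i,j}$, $p_{i+1,j}$ and $p_{i,j+1}$. Colour $V_1$ by $\alpha$ and $V_2$ by $\beta$. Colour $x_{i,j}$ by $\alpha$ if $j$ is even and by $\beta$ if $j$ is odd. For even $j$, direct the edges at $x_{i,j}$ as follows:
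\[
p_{i+1,j}\to x_{i,j}\to p_{i,j},\qquad p_{i,j+1}\to x_{i,j}.
\]
Now choose any set of \textit{sites} $(i,j)$ with $i$ and $j$ both even. At each chosen site, exchange the colours of $x_{i,j}$ and $x_{i,j+1}$, and use the directions
\[
p_{i+1,j}\to x_{i+1,j}\to p_{i+1,j+1}\to x_{i,j+1}\to p_{i,j+2},\qquad p_{i,j+1}\to x_{i,j+1},
\]
leaving the other directions unchanged.

Every $\alpha$-vertex has exactly one outgoing edge. A directed path either proceeds along an even row with $i$ decreasing or passes to the next even row, so it never returns. Hence the $\alpha$-vertices induce a forest all of whose components are infinite.

No face is monochromatic, so the duals of the bichromatic edges form a $2$-factor of $\T^*$. A finite cycle of this $2$-factor would either enclose a finite $\alpha$-component or be surrounded by an $\alpha$-cycle. Thus there is none, and the $2$-factor restricts to a filling of each tile. There is one site for every $24$ faces of $\T$. Different choices at the sites inside a tile give different fillings, so $\varphi(r)\geqslant2^{r^2/24-O(r)}$.
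\end{proof}

Since $\HH$ is congruent to $\T^*$, we may speak of tiles of $\HH$ and their fillings. The next lemma uses the familiar device of matching boundary conditions by reflection.

\begin{lemma}\label{lem:pattern}
For every $r$ there are a partition of the nodes of $\HH$ into tiles of size $r$ and a $2$-factor $\Phi$ of $\HH$ such that
\begin{enumerate}
\item[($a$)] every tile has at least $2^{-3r}\varphi(r)$ fillings which use the same edges leaving the tile as $\Phi$ does,
\item[($b$)] $\Phi$ is $2r$-balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tile. At least $2^{-3r}\varphi(r)$ of its fillings use the same set of leaving edges; choose one of them. The reflections in the sides of the triangle containing the tile are symmetries of $\HH$. They generate a group which acts simply transitively on a tessellation of the plane by triangles. Each edge crossing a side is preserved by the reflection in that side. So the images of the chosen filling form a $2$-factor $\Phi$, and $(a)$ holds.

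The group contains a lattice $\Lambda$ of translations, for which the six triangles round a corner form a fundamental domain. It also contains the rotation $\varrho$ through $2\pi/3$ about that corner. All these maps preserve $\Phi$, the orientation and the two classes of nodes. Hence they preserve the increments of $\eta$.

For $z\in\Lambda$, the difference $\ell(z)=\eta(x+z)-\eta(x)$ is therefore independent of $x$. It is additive in $z$, and $\ell(\varrho z)=\ell(z)$. Since $z+\varrho z+\varrho^2z=0$, we get $\ell=0$. So $\eta$ takes all its values within $r$ steps of the corner. Each step changes $\eta$ by at most $2/3$, which gives $(b)$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $K\geqslant2$ be an integer, $k=\lceil4\log K\rceil$ and $R\geqslant2K^{k+3}$. Suppose that all but $x$ of the $m$ vertices of $G$ are $R$-regular. Then there are vertex-disjoint hexagons, with $R$-regular centres and with radii between $K^3$ and $R/2$, which cover all but at most $x+4m/K$ vertices.
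\end{lemma}

\begin{proof}
For $\rho\leqslant R$, the vertices within distance $\rho$ of an $R$-regular vertex are those of a hexagon, and their number is $\nu(\rho)=3\rho^2+3\rho+1$. Notice that
\[
\nu(2\rho)\leqslant4\nu(\rho),\qquad \nu(\rho+\sigma)-\nu(\rho)\leqslant3\nu(\rho)/K\quad\text{for }\sigma\leqslant\rho/K.
\]
We proceed in stages $j=0,\ldots,k$, using at stage $j$ the radius $\rho_j=K^{k+3-j}$. Let $u_j$ be the number of vertices not covered before stage $j$. Let $L$ be the set of $R$-regular vertices at distance more than $\rho_j$ from all the earlier hexagons. By the second inequality, $|L|\geqslant u_j-y$, where $y=x+3m/K$.

Choose a maximal subset of $L$ whose members are at mutual distances more than $2\rho_j$, and add the hexagons of radius $\rho_j$ around them. These are disjoint from each other and from the earlier ones. The concentric hexagons of radius $2\rho_j$ cover $L$, so at least $|L|/4$ new vertices are covered. Thus $u_{j+1}-y\leqslant\frac34(u_j-y)$. As $(3/4)^k\leqslant1/K$, the lemma follows.
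\end{proof}

\section{Final results}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The triangulation $G$ has $m=n/2+2$ vertices. Put $r=K=\lceil\log^2m\rceil$. With $k$ as in Lemma \ref{lem:pack}, we have $\log K^{k+3}=O((\log\log m)^2)$. So for large $n$ that lemma applies. It gives vertex-disjoint hexagons $X_1,\ldots,X_l$, of radii between $r^3$ and $R/2$, which cover all but $o(m/\log m)$ vertices.

We first prove the upper bound. Inside the hexagons we can find at most $n/r^2$ disjoint tiles of size $r$ which cover all but $o(n)$ vertices of $P$. A Hamilton cycle restricts to a filling of each tile. It is determined by these fillings and by its unused edge at each remaining vertex. Hence $h(P)\leqslant\varphi(r)^{n/r^2}3^{o(n)}=e^{\kappa n+o(n)}$.

We now prove the lower bound. Let $t_0$ be a face at a vertex of degree $4$, and form the pieces $G_j$ and the graphs $H_j$ of Corollary \ref{cor:pieces}. Let $v$ be a vertex of some $X_i$. Then $v$ and all its neighbours are interior vertices of a hexagon of radius $R$. So they have degree $6$, and every triangle through $v$ is a face. Consequently $v$ lies on none of the triangles $t_j$. It follows that each $X_i$ is a hexagon of a single piece and contains no root of that piece.

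Take $\Phi$ and the tiles of $\HH$ from Lemma \ref{lem:pattern}, and apply Theorem \ref{thm:extend}, with $D=2r$, to every piece. We obtain $2$-factors $F_j$ of $H_j$ which agree with $\Phi$ on all the cores. Call a tile in $X_i$ \textit{inner} if every edge incident with one of its nodes has its black end in the core of $X_i$. The nodes of $X_i$ which lie in no inner tile are within distance $O(r)$ of its boundary, so their proportion is $O(r^{-2})$. Hence the total number $T$ of inner tiles satisfies
\[
Tr^2=2m-o(m/\log m).
\]

In each inner tile, independently, replace the present filling by any filling with the same leaving edges. By Lemma \ref{lem:pattern}$(a)$ this produces at least $(2^{-3r}\varphi(r))^T$ different systems $(F_j')$ of $2$-factors. Fillings are acyclic, so each cycle of each $F_j'$ contains either a node outside the inner tiles or an edge leaving an inner tile. Therefore
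\[
\sum_jc(F_j')\leqslant(2m-Tr^2)+3rT=o(m/\log m).
\]
By Corollary \ref{cor:pieces} and Lemma \ref{lem:kappa},
\[
\log h(P)\geqslant T\bigl(\log\varphi(r)-3r\log2\bigr)-o(m)=\kappa n-o(n).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:few}]
Let $P=G^*$ have $q$ quadrilateral faces, and let $E$ be the set of vertices of $G$ of degree other than $6$. By Euler's formula, the sum of $\deg v-6$ over the vertices of degree at least $8$ is $2q-12$. Hence $\sum_{v\in E}\deg v\leqslant12q$.

Make every face of $G$ a unit equilateral triangle. The resulting metric on the sphere is flat outside $E$. Every point is joined to a nearest point of $E$ by a straight segment. So the points within distance $L$ of $E$ have area at most $\frac{\pi}{6}L^2\sum_{v\in E}\deg v$. Put $\rho=\lfloor n^\varepsilon/2\rfloor$ and $L=\rho+n^{3\varepsilon}+1$. By $(a)$, only $O(qL^2)=O(n^{1-\varepsilon})$ vertices lie within distance $L$ of $E$.

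Let $v$ be any other vertex. Following straight segments from $v$ maps a ball of radius $\rho$ of $\T$ into $G$, locally isomorphically. Suppose that two vertices of the ball have the same image. The shortest paths to them from the centre then give a closed walk in $G$ through $v$, of length at most $2\rho$. Every cycle contained in this walk is dual to an edge cut of $P$ with at most $n^\varepsilon$ edges. By $(b)$ it bounds a disc with at most $n^{3\varepsilon}$ faces, and this disc avoids $E$ by the choice of $L$.

So the walk is contractible in the sphere with $E$ removed, and its development in the plane is closed. This means that the two vertices coincide. Thus the map is injective and $v$ is $\rho$-regular. For large $n$ we have $\rho\geqslant R$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
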